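\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BD}{\mathbb D}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bL}{\mathsf L}
\newcommand{\bR}{\mathsf R}
\newcommand{\bT}{\mathsf T}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HHom}{\mathcal H\mathrm{om}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\wt}{{\mathrm{wt}_0}}
\newcommand{\sst}{{\theta\text{-ss}}}
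\newcommand{\st}{{\theta\text{-st}}}

\begin{document}

\title{Virasoro constraints for quiver moduli spaces via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Virasoro constraints for moduli spaces of representations of an acyclic quiver with relations. It uses neither wall-crossing nor vertex algebras. We check directly that the Virasoro derivations act on the cohomology of a framed moduli space, and we obtain the constraints by applying them to the class of the diagonal. We also recover the Virasoro representations of Lim and Moreira and the constraints for Joyce's invariant classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The Virasoro constraints for quiver moduli spaces are universal linear relations among integrals of tautological classes. They were proved by Bojko \cite{Boj}. Lim and Moreira \cite{LM} gave a second account and used them to make half of the Virasoro algebra act on the cohomology of smooth moduli stacks. Both proofs follow the strategy of \cite{BLM}. One identifies Joyce's vertex algebra with a lattice vertex algebra, translates the constraints into a statement about primary states, and reduces to simple representations by Joyce's wall-crossing theorem \cite{Joy}. We know of no other proof of the general statement. See \cite{Mor} for a survey and \cite{Ras} for a recent use of the same strategy.

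The proof in this paper keeps the stability condition fixed and needs only classical intersection theory. In terms of Chern roots, the derivation part of the $n$-th Virasoro operator is the vector field $\bR_n=\sum x^{n+1}\partial/\partial x$. The fact we use throughout is that
\[
\bR_n(x-y)=x^{n+1}-y^{n+1}\quad\text{is divisible by}\quad x-y.
\]
Let $X$ be a framed moduli space of a quiver without relations. The relations in $H^*(X)$ are symmetrizations of products of such linear forms, so $\bR_n$ acts on $H^*(X)$. The class of the diagonal of $X$ comes from a ratio of two such products, so $\bR_n$ multiplies it by an explicit class. Integrating this last identity gives the constraints on $X$. Multiplying by an Euler class then imposes the relations of the quiver, and multiplying by a second one removes the framing.

\subsection{Main results}

Let $\bfQ$ be a quasi-smooth dg quiver, that is, a finite acyclic quiver $Q$ with a chosen finite set of relations generating an ideal $I$. Fix a stability condition $\theta$ and a dimension vector $d\neq0$. The remaining notation is recalled in Section~\ref{sec:moduli}. The first three theorems below are Theorems 1--3 of \cite{LM}, with the same hypotheses.

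\begin{thm}\label{thm:main}
If $M_d^\sst=M_d^\st$, then
\[
\int_{[M_d^\sst]^\vir}\xi\big(\bL_\wt(D)\big)=0\quad\text{for all }D\in\BD^\bfQ.
\]
\end{thm}

In \cite{LM} the framed constraints are a consequence of Theorem~\ref{thm:main}. Here they are proved first.

\begin{thm}\label{thm:framed}
For every framing vector $f\neq0$,
\[
\int_{[M^\theta_{f\to d}]^\vir}\xi\big(\bL^f_n(D)\big)=0\quad\text{for all }n\geq0,\ D\in\BD^\bfQ.
\]
\end{thm}

The same ingredients give the Virasoro representations.

\begin{thm}\label{thm:rep}
Suppose that $\BC[Q]/I$ has homological dimension at most two, and that $\Ext^2_{Q,I}(V',V)=0$ for all $V,V'$ in $\CM_d^\sst$. Then $\xi$ maps $\BD^\bfQ$ onto $H^*(\CM_d^\sst)$ and onto $H^*(M^\theta_{f\to d})$. The operators $\bL_n$ descend to a representation of $\mathrm{Vir}_{\geq-1}$ on the first ring, and the operators $\bL^f_n$ descend to a representation of $\mathrm{Vir}_{\geq0}$ on the second.
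\end{thm}

When there are strictly semistable representations, the virtual class is replaced by Joyce's class $[M_d^\theta]^{\mathrm{inv}}$. The extension of Theorem~\ref{thm:main} to this case, \cite[Theorem 6.11]{LM}, also follows. For it we need the definition of Joyce's class, but not the wall-crossing theorem.

\begin{thm}\label{thm:joyce}
For all $\theta$ and $d$, the class $[M_d^\theta]^{\mathrm{inv}}$ has a primary representative. In particular, it pairs to zero with $\bL_\wt(D)$ for all $D\in\BD^\bfQ$.
\end{thm}

\begin{remark}
Several ingredients come from earlier work, although we prove them in the form we need. The description of the tautological relations in Section~\ref{sec:relations} is a variant of those of Ellingsrud--Str\o mme \cite{ES1}, Franzen \cite{Fra} and Franzen--Reineke \cite{FR}. The closest precedent for Proposition~\ref{prop:ideal} is \cite{KLMP}, where the Virasoro operators are shown to preserve Mumford-type relations for sheaves on $\mathbb P^2$. The treatment of the diagonal in Section~\ref{sec:diagonal} is due to Ellingsrud--Str\o mme \cite{ES2} and King--Walter \cite{KW}. Proposition~\ref{prop:primary} is the quiver form of the projective bundle compatibility in \cite[Section 5]{BLM}, and Lemma~\ref{lem:bracket} is a case of a result of Borcherds \cite{Bor}. The passage from framed moduli spaces to the stack in Section~\ref{sec:rep} follows \cite{LM}.

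The step we believe to be new is Section~\ref{sec:key}. Lim and Moreira, crediting Mellit, deduce from the constraints that $\bR_n$ acts on cohomology. We show that the diagonal reverses this implication.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:moduli} collects definitions. Section~\ref{sec:smooth} treats framed quivers without relations and contains the main argument. In Section~\ref{sec:general} we deduce Theorems~\ref{thm:framed} and~\ref{thm:main}. The last two sections prove Theorems~\ref{thm:rep} and~\ref{thm:joyce}, and nothing before them depends on them.

\subsection{Notations}

We work over $\BC$. Cohomology $H^*$ and Chow groups $\CH^*$ have rational coefficients, and equivariant Chow groups are those of \cite{EG1}. For a vector bundle $E$ of rank $k$ we put
\[
e(E)=c_k(E),\qquad e_z(E)=\sum_i c_i(E)z^{k-i}.
\]
A section of $E$ over a smooth variety $Y$ has a localized Euler class on its zero scheme. By \cite[Proposition 14.1]{Ful}, this class pushes forward to $e(E)\cap[Y]$ and commutes with flat pullback. If the zero scheme has codimension $k$, the class is a combination of all its irreducible components with positive coefficients.

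\section{Moduli spaces and Virasoro operators}\label{sec:moduli}

\subsection{Moduli of quiver representations}

Write $Q_0$, $Q_1$, $Q_2$ for the sets of vertices, arrows and chosen relations, and $s,t$ for source and target. For $v,w\in Q_0$ put
\[
\chi(v,w)=\delta_{v,w}-\#\{\text{arrows }v\to w\}+\#\{\text{relations }v\to w\}.
\]
The slope of a nonzero dimension vector is $\mu(d)=\theta(d)/|d|$, where $|d|=\sum_v d_v$. A representation $V=(V_v,\rho_a)$ is semistable (resp.\ stable) if each nonzero proper subrepresentation has slope at most (resp.\ less than) $\mu(V)$. The kernel and the image of a morphism between semistable representations of slope $\mu$ are zero or have slope $\mu$.

The group $G=\prod_v\mathrm{GL}_{d_v}$ acts on $A_d=\bigoplus_{a\in Q_1}\Hom(\BC^{d_{s(a)}},\BC^{d_{t(a)}})$. The stable locus of $A_d$ is a principal $G/\mathbb G_m$-bundle over a smooth quasi-projective variety $Y_d$, see \cite{Kin}. Let $\CV_v$ be the universal bundle at $v$. The relations define a section of
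\begin{equation}\label{eq:E}
E=\bigoplus_{r\in Q_2}\HHom(\CV_{s(r)},\CV_{t(r)}),
\end{equation}
and both $E$ and the section descend to $Y_d$. The zero scheme is the moduli space $M_d^\st$, and $[M_d^\st]^\vir$ is the localized Euler class. We write $\CM_d$ for the stack of all representations of $(Q,I)$ of dimension vector $d$. Its semistable locus $\CM_d^\sst$ has a projective good moduli space $M_d^\sst$.

\subsection{Framed representations}

A framing of $V$ is a collection of linear maps $\phi_v\colon\BC^{f_v}\to V_v$. The pair $(V,\phi)$ is \emph{limit stable} if
\begin{enumerate}
\item $\phi\neq0$,
\item $V$ is semistable, and
\item no proper subrepresentation of slope $\mu(V)$ contains the image of $\phi$.
\end{enumerate}
These pairs form an open subset $A^\circ$ of the vector space
\[
A=A_d\oplus\bigoplus_v\Hom(\BC^{f_v},\BC^{d_v}).
\]
The group $G$ acts freely on $A^\circ$. Since $Q$ is acyclic, the quotient
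\[
X=A^\circ/G
\]
is empty or a smooth irreducible projective variety of dimension $\dim A-\dim G$, see \cite[Section 3]{ER}. The bundles $\CV_v$ descend to $X$. The framed moduli space $P=M^\theta_{f\to d}$ is the zero scheme in $X$ of the section of \eqref{eq:E}, and $[P]^\vir$ is the localized Euler class.

\subsection{Descendent algebra and Virasoro operators}

The descendent algebra $\BD^\bfQ$ is the polynomial ring over $\BQ$ in symbols $p_k(v)=k!\,\ch_k(v)$, for $k\geq0$ and $v\in Q_0$. The realization map $\xi$ sends $\ch_k(v)$ to $\ch_k(\CV_v)$. For $n\geq-1$, let $\bR_n$ be the derivation with $\bR_np_k(v)=k\,p_{k+n}(v)$, and put
\[
\bL_n=\bR_n+\bT_n,\qquad \bT_n=\sum_{v,w}\chi(v,w)\sum_{i+j=n}p_i(v)p_j(w).
\]
The framed operators, for $n\geq0$, are
\[
\bL_n^f=\bR_n+\bT_n^f,\qquad \bT_n^f=\bT_n-\sum_vf_v\,p_n(v).
\]
Both families satisfy the relations $[\bL_n,\bL_m]=(m-n)\bL_{n+m}$. It follows that
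\[
\bL_\wt=\sum_{n\geq-1}\frac{(-1)^n}{(n+1)!}\,\bL_n\circ\bR_{-1}^{n+1}
\]
takes values in $\ker\bR_{-1}$. For $D\in\ker\bR_{-1}$, the class $\xi(D)$ on the stack of stable representations is the pullback of a unique class on $M_d^\st$. That class is the meaning of $\xi(D)$ in Theorem~\ref{thm:main}.

\subsection{Chern roots}

Take variables $x_{v,i}$ for $v\in Q_0$ and $1\leq i\leq d_v$. Let $W=\prod_vS_{d_v}$ and $\Lambda_d=\BQ[x]^W$. The map $\xi$ factors through the surjection
\[
\BD^\bfQ\to\Lambda_d,\qquad p_k(v)\mapsto\sum_ix_{v,i}^k,
\]
with the $x_{v,i}$ playing the role of the Chern roots of $\CV_v$. Put $h_n(u,u')=\sum_{i+j=n}u^i(u')^j$. On $\Lambda_d$ the operators become
\begin{equation}\label{eq:roots}
\bR_n=\sum_{v,i}x_{v,i}^{n+1}\frac{\partial}{\partial x_{v,i}},\qquad
\bT_n=\sum_{v,w}\chi(v,w)\sum_{i,j}h_n(x_{v,i},x_{w,j}).
\end{equation}
From now on we work in $\Lambda_d$ and omit $\xi$ under integral signs.

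\begin{lemma}\label{lem:log}
Let $n\geq0$ and let $\nabla$ be a derivation of a commutative ring. Let $u_j,u_j'$ be finitely many solutions of $\nabla u=u^{n+1}$, the solution $u=0$ being allowed. Let $K=\prod_j(u_j-u_j')^{m_j}$, where the $m_j$ are integers and only invertible factors have negative exponents. Then
\[
\nabla K=\Big(\sum_jm_j\,h_n(u_j,u_j')\Big)K.
\]
\end{lemma}

\begin{proof}
We have $\nabla(u-u')=u^{n+1}-(u')^{n+1}=h_n(u,u')(u-u')$. Now use the Leibniz rule.
\end{proof}

\section{Framed quivers without relations}\label{sec:smooth}

In this section $Q_2=\emptyset$, the variety $X$ is nonempty, and $n\geq0$.

\subsection{Tautological relations}\label{sec:relations}

\begin{proposition}\label{prop:ideal}
The map $\Lambda_d\to\CH^*(X)$ is surjective, and its kernel $J$ is preserved by $\bR_n$.
\end{proposition}

\begin{proof}
The map is the restriction $\Lambda_d=\CH^*_G(A)\to\CH^*_G(A^\circ)=\CH^*(X)$. By excision it is surjective, and $J$ is the image of $\CH_*^G(A\setminus A^\circ)$.

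Let $B\subset G$ be the upper triangular subgroup. For $d'\leq d$, let $\BC^{d'}\subset\BC^d$ be spanned by the first $d'_v$ basis vectors at each vertex. Let $U_{d'}\subset A$ be the linear subspace where $\BC^{d'}$ is a subrepresentation. Let $U'_{d'}\subset U_{d'}$ be the subspace where $\BC^{d'}$ also contains the image of $\phi$. These subspaces are $B$-invariant. By the definition of limit stability, $A\setminus A^\circ$ is the union of the sets $G\cdot U$, where $U$ runs through the finite list
\[
U'_0,\qquad U_{d'}\ \text{ with }\mu(d')>\mu(d),\qquad U'_{d'}\ \text{ with }\mu(d')=\mu(d),\ d'\neq d.
\]
The set $G\cdot U$ is the image of the proper map
\[
q_U\colon\widetilde U=\{(gB,\psi)\in G/B\times A:\psi\in gU\}\longrightarrow A.
\]
A proper surjection is surjective on rational Chow groups, so $J$ is the sum of the images of the maps $q_{U*}$.

Now $\widetilde U$ is a subbundle of the trivial bundle $G/B\times A$ over $G/B$. Hence $\CH^*_G(\widetilde U)=\CH_G^*(G/B)=\BQ[x]$, and pushing forward to $G/B\times A$ is multiplication by $e(A/U)$, the product of the torus weights of $A/U$. Integrating over $G/B$ with the localization formula \cite{EG2} gives
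\[
q_{U*}(p)=\sum_{w\in W}w(p\,K_U),\qquad K_U=\frac{e(A/U)}{e(\mathfrak g/\mathfrak b)}.
\]
Every weight of $A$ or of $\mathfrak g/\mathfrak b$ is a variable or a difference of two variables. Lemma~\ref{lem:log}, applied in the field $\BQ(x)$, gives $\bR_nK_U=\tau_UK_U$ for a \emph{polynomial} $\tau_U$. Since $\bR_n$ commutes with $W$,
\[
\bR_n\big(q_{U*}(p)\big)=q_{U*}\big(\bR_np+\tau_U\,p\big)\in J.\qedhere
\]
\end{proof}

\subsection{The diagonal}\label{sec:diagonal}

Let $(\CV,\rho,\phi)$ and $(\CV',\rho',\phi')$ be the universal families of the two factors of $X\times X$. Consider the bundles
\[
E_0=\bigoplus_{v\in Q_0}\HHom(\CV'_v,\CV_v),\qquad
E_1=\bigoplus_{a\in Q_1}\HHom(\CV'_{s(a)},\CV_{t(a)})\oplus\bigoplus_{v\in Q_0}\HHom(\CO^{f_v},\CV_v)
\]
and the map
\[
\sigma\colon E_0\to E_1,\qquad g\mapsto\big((g_{t(a)}\rho'_a-\rho_ag_{s(a)})_a,\ (g_v\phi'_v)_v\big).
\]

\begin{lemma}\label{lem:N}
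The map $\sigma$ is injective on every fibre, so $N=E_1/E_0$ is a vector bundle of rank $\dim X$. The zero set of the section of $N$ induced by $(0,\phi)$ is the diagonal $\Delta$.
\end{lemma}

\begin{proof}
If $\sigma(g)=0$, then $g\colon V'\to V$ is a morphism whose kernel contains the image of $\phi'$. This kernel is nonzero, so it has slope $\mu(d)$. By limit stability it is all of $V'$, and $g=0$. The rank of $N$ is therefore $\dim A-\dim G$.

The section vanishes exactly where there is a morphism $g\colon V'\to V$ with $g\phi'=\phi$. The image of such a morphism contains the image of $\phi$, so by the same reasoning it is all of $V$. As the dimension vectors agree, $g$ is an isomorphism of framed representations.
\end{proof}

\begin{lemma}\label{lem:span}
Let $Z$ be smooth and projective of pure dimension $m$. Let $N$ be a rank $m$ bundle on $Z\times Z$ with a section whose zero set is the diagonal. Suppose that $e(N)=\sum_ia_i\times b_i$ with $a_i,b_i\in\CH^*(Z)$. Then the cycle map $\CH^*(Z)\to H^*(Z)$ is an isomorphism, and the $a_i$ span both sides.
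\end{lemma}

\begin{proof}
The class $e(N)$ is a combination, with positive coefficients, of the diagonals of the connected components of $Z$. These coefficients define a unit $\kappa\in\CH^0(Z)$. Letting $e(N)$ act as a correspondence, we get
\[
\kappa\gamma=\sum_ia_i\int_Zb_i\gamma
\]
for every $\gamma$ in $\CH^*(Z)$ or in $H^*(Z)$. So the $a_i$ span both groups, and a Chow class that vanishes in cohomology is zero.
\end{proof}

\begin{corollary}\label{cor:acts}
We have $H^*(X)=\Lambda_d/J$. In particular, each $\bR_n$ with $n\geq0$ induces a derivation of $H^*(X)$.
\end{corollary}

\begin{proof}
The class $e(N)=c_{\dim X}(E_1-E_0)$ is a polynomial in the Chern classes of the $\CV_v$ and $\CV'_v$. So Lemma~\ref{lem:span} applies to $X$, and we conclude by Proposition~\ref{prop:ideal}.
\end{proof}

\subsection{Virasoro constraints}\label{sec:key}

Write $H=H^*(X)$, so that $H^*(X\times X)=H\otimes H$. We would like to apply Lemma~\ref{lem:log} to the ratio $e(E_1)/e(E_0)$. Since $e(E_0)$ is a zero divisor, we use $e_z$ in place of $e$.

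\begin{proposition}\label{prop:diagonal}
In $H\otimes H$ we have
\begin{equation}\label{eq:diagonal}
(\bR_n\otimes1+1\otimes\bR_n)[\Delta]=-(\bT_n^f\otimes1)\cdot[\Delta].
\end{equation}
\end{proposition}

\begin{proof}
Write $x$ and $y$ for the Chern roots of $\CV$ and $\CV'$. Let $\nabla$ be the derivation of $\BQ[x,y,z]$ determined by
\[
\nabla(x_{v,i}+z)=(x_{v,i}+z)^{n+1},\qquad\nabla y_{v,i}=y_{v,i}^{n+1},\qquad\nabla z=z^{n+1}.
\]
Expanding $\nabla x_{v,i}=(x_{v,i}+z)^{n+1}-z^{n+1}$, we find
\begin{equation}\label{eq:nabla}
\nabla=\sum_{k=0}^n\binom{n+1}{k+1}z^{n-k}\,\bR_k\otimes1\;+\;1\otimes\bR_n\;+\;z^{n+1}\frac{\partial}{\partial z}.
\end{equation}
Only operators $\bR_k$ with $k\geq0$ occur. By Corollary~\ref{cor:acts}, $\nabla$ therefore induces a derivation of $(H\otimes H)[z]$.

The polynomials $e_z(E_0)$ and $e_z(E_1)$ are products of factors $(x_{v,i}+z)-y_{w,j}$ and $x_{v,i}+z$. By Lemma~\ref{lem:log}, $\nabla e_z(E_0)=\tau_0\,e_z(E_0)$ and $\nabla e_z(E_1)=\tau_1\,e_z(E_1)$, where
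\begin{align*}
\tau_0&=\sum_v\sum_{i,j}h_n(x_{v,i}+z,\,y_{v,j}),\\
\tau_1&=\sum_a\sum_{i,j}h_n(x_{t(a),i}+z,\,y_{s(a),j})+\sum_vf_v\sum_i(x_{v,i}+z)^n.
\end{align*}
Apply $\nabla$ to the identity $e_z(E_1)=e_z(E_0)\,e_z(N)$ in $(H\otimes H)[z]$. The factor $e_z(E_0)$ is monic in $z$, so it can be cancelled, and we obtain
\[
\nabla e_z(N)=(\tau_1-\tau_0)\,e_z(N).
\]
Setting $z=0$ and using \eqref{eq:nabla} gives
\[
(\bR_n\otimes1+1\otimes\bR_n)\,e(N)=(\tau_1-\tau_0)|_{z=0}\cdot e(N).
\]
By Lemma~\ref{lem:N} and the irreducibility of $X$, the class $e(N)$ is a positive multiple of $[\Delta]$. The product of a class with $[\Delta]$ depends only on its restriction to $\Delta$, so we may also set $y=x$ in $\tau_1-\tau_0$. By \eqref{eq:roots} the result is $-\bT_n^f$.
\end{proof}

\begin{corollary}\label{cor:smooth}
For every $\gamma\in H$ we have $\int_X(\bR_n+\bT_n^f)(\gamma)=0$.
\end{corollary}

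\begin{proof}
Write $[\Delta]=\sum_ia_i\otimes b_i$. Then $\sum_ia_i\int_Xb_i\gamma=\gamma$ and $\sum_i\big(\int_Xa_i\big)b_i=1$. Multiply \eqref{eq:diagonal} by $1\otimes\gamma$ and integrate over $X\times X$. Since $\bR_n$ is a linear operator on $H$, we get
\[
\int_X\bR_n(\gamma)+\int_X\bR_n(1)\,\gamma=-\int_X\bT_n^f\,\gamma.
\]
Finally, $\bR_n(1)=0$.
\end{proof}

\section{Quivers with relations}\label{sec:general}

From now on $Q_2$ is arbitrary. As before, $X$ is the framed moduli space of $Q$ without relations, and $P=M^\theta_{f\to d}\subset X$.

\subsection{Imposing the relations}

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
Regard $e(E)=\prod_{r\in Q_2}\prod_{i,j}(x_{t(r),j}-x_{s(r),i})$ as an element of $\Lambda_d$. By Lemma~\ref{lem:log},
\begin{equation}\label{eq:euler}
\bR_n\,e(E)=\tau_E\,e(E),\qquad\tau_E=\sum_{r\in Q_2}\sum_{i,j}h_n(x_{s(r),i},x_{t(r),j}).
\end{equation}
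By \eqref{eq:roots}, $\tau_E$ is exactly the contribution of the relations to $\bT_n^f$. Thus $\bL_n^f-\tau_E$ is the framed Virasoro operator of the quiver without relations, and Corollary~\ref{cor:smooth} gives
\[
\int_{[P]^\vir}\bL_n^f(D)=\int_Xe(E)\,\bL_n^f(D)=\int_X(\bL_n^f-\tau_E)\big(e(E)D\big)=0.\qedhere
\]
\end{proof}

\subsection{Removing the framing}

Call a linear functional $\alpha\colon\Lambda_d\to\BQ$ \emph{primary} if
\[
\alpha\circ\bL_0=\alpha\qquad\text{and}\qquad\alpha\circ\bL_n=0\ \text{ for }n>0.
\]
For a primary $\alpha$, only the terms $n=-1$ and $n=0$ of $\bL_\wt$ contribute to $\alpha\circ\bL_\wt$, and they cancel:
\begin{equation}\label{eq:kills}
\alpha(\bL_\wt D)=-\alpha(\bR_{-1}D)+\alpha(\bL_0\bR_{-1}D)=0.
\end{equation}

Choose $f$ so that the bundle $F=\bigoplus_v\CV_v^{\oplus f_v}$ has rank $\ell>0$, and define
\[
\Upsilon_d(D)=\int_{[P]^\vir}c_{\ell-1}(F)\,D.
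\]

\begin{proposition}\label{prop:primary}
The functional $\Upsilon_d$ is primary.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_\ell$ be the Chern roots of $F$, that is, the variables $x_{v,i}$ with each repeated $f_v$ times. Then $\bL_n^f=\bL_n-\sum_ju_j^n$. Put $c_\ell=\prod_ju_j$ and $c_{\ell-1}=c_\ell\sum_ju_j^{-1}$. We have
\[
\bR_nc_{\ell-1}=c_{\ell-1}\sum_ju_j^n-c_\ell\sum_ju_j^{n-1},
\]
and hence
\[
c_{\ell-1}\,\bL_n(D)=\bL_n^f(c_{\ell-1}D)+\Big(c_\ell\sum_ju_j^{n-1}\Big)D.
\]
The first term on the right integrates to zero by Theorem~\ref{thm:framed}. For $n=0$ the second term is $c_{\ell-1}D$. For $n>0$ it is a multiple of $c_\ell$ in $\Lambda_d$, and $c_\ell(F)=0$ because $\phi$ is a nowhere vanishing section of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M=M_d^\sst=M_d^\st$. Every nonzero framing of a stable representation is limit stable. So the open subset of $X$ where $V$ is stable is an \'etale locally trivial $\mathbb P^{\ell-1}$-bundle over $Y_d$. Let $\pi$ be its projection. On each fibre, $F$ restricts to $\CO(1)^{\oplus\ell}$, so $c_{\ell-1}(F)$ has degree $\ell$ there.

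By hypothesis, $P$ lies in this open subset, where $E$ and its section are pulled back from $Y_d$. Hence $P=\pi^{-1}(M)$ and $[P]^\vir=\pi^*[M]^\vir$. It follows that
\[
\pi_*\big(c_{\ell-1}(F)\cap[P]^\vir\big)=\ell\,[M]^\vir.
\]
The map $P\to M$ factors through the stack of stable representations, so it pulls the realization of $\bL_\wt D$ on $M$ back to its realization on $P$. By the projection formula, Proposition~\ref{prop:primary} and \eqref{eq:kills},
\[
\ell\int_{[M]^\vir}\xi(\bL_\wt D)=\Upsilon_d(\bL_\wt D)=0.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:main} concerns only representations that satisfy the relations. The proof does not require $Y_d$ to be proper, $d$ to be primitive, or $M$ to carry a universal family.
\end{remark}

\section{Virasoro representations}\label{sec:rep}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Multiplication operators preserve ideals. It therefore suffices to show that $\xi$ is surjective and that its kernel is preserved by the $\bR_n$ in the stated range. This does not depend on the presentation of $\BC[Q]/I$. After deleting redundant vertices, arrows and relations, we may assume that the presentation is minimal.

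We use the following description of $\Ext$ groups, which comes from the minimal bimodule resolution \cite{BK}. For a minimal presentation of an algebra of homological dimension at most two, $\Ext^*_{Q,I}(V',V)$ is the cohomology of
\[
\bigoplus_{v\in Q_0}\Hom(V'_v,V_v)\longrightarrow\bigoplus_{a\in Q_1}\Hom(V'_{s(a)},V_{t(a)})\xrightarrow{\ \partial\ }\bigoplus_{r\in Q_2}\Hom(V'_{s(r)},V_{t(r)}).
\]
The first map is the first component of $\sigma$. The $r$-component of $\partial\eta$ is obtained from $r$ by replacing each path $a_k\cdots a_1$ with $\sum_j\rho_{a_k}\cdots\rho_{a_{j+1}}\eta_{a_j}\rho'_{a_{j-1}}\cdots\rho'_{a_1}$.

By hypothesis, $\partial$ is surjective for all $V,V'$ in $\CM_d^\sst$. For $V'=V$ it is the derivative of the section of \eqref{eq:E}. Hence $\CM_d^\sst$ and $P$ are smooth of the expected dimension, and $[P]^\vir=[P]$.

\smallskip\noindent\emph{The framed moduli space.}
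Over $P\times P$, extend $\partial$ by zero to the framing summand of $E_1$. It kills $\sigma(E_0)$, so it induces a surjection from $N$ onto $\bigoplus_r\HHom(\CV'_{s(r)},\CV_{t(r)})$. The kernel is a bundle of rank $\dim P$ that contains the section of Lemma~\ref{lem:N}. Its Chern classes are polynomials in those of the $\CV_v$ and $\CV'_v$. By Lemma~\ref{lem:span}, the map $\Lambda_d\to H^*(P)$ is surjective.

We have $\int_PDD'=\int_Xe(E)DD'$ for all $D,D'\in\Lambda_d$. By Poincar\'e duality on $P$ and on $X$, the class of $D$ vanishes on $P$ if and only if $e(E)D\in J$. In that case \eqref{eq:euler} and Proposition~\ref{prop:ideal} give
\[
e(E)\,\bR_nD=(\bR_n-\tau_E)\big(e(E)D\big)\in J\qquad(n\geq0),
\]
so $\bR_nD$ also vanishes on $P$.

\smallskip\noindent\emph{The moduli stack.}
The space $P$ is open in the total space of $F$ over the smooth stack $\CM_d^\sst$. It contains every framing for which all the $\phi_v$ are surjective, so its complement has codimension greater than $\min_v(f_v-d_v)$. In any bounded range of degrees, $H^*(\CM_d^\sst)\to H^*(P)$ is therefore an isomorphism once all $f_v$ are large. This gives surjectivity for the stack, and invariance of the kernel for $n\geq0$.

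For $n=-1$, tensor the universal representation with the universal line bundle on $B\mathbb G_m$, whose first Chern class we call $z$. The resulting map $B\mathbb G_m\times\CM_d^\sst\to\CM_d^\sst$ pulls $\xi(D)$ back to
\[
\xi\big(D(x+z)\big)=\xi(D)+z\,\xi(\bR_{-1}D)+\cdots.
\]
So $\xi(D)=0$ implies $\xi(\bR_{-1}D)=0$.
\end{proof}

\section{Strictly semistable representations}\label{sec:joyce}

\subsection{Joyce's classes}

We recall what we need of the definitions in \cite{Joy}. A class in $H_*(\CM_d)$ gives a functional on $\Lambda_d$ by pairing with tautological classes, and we call the class primary if this functional is primary. This is the descendent form of the notion of a primary state of weight one in \cite{LM}.

Joyce's Lie algebra is the quotient of $\bigoplus_dH_*(\CM_d)$ by the image of the translation operator, which is dual to $\bR_{-1}$. Its bracket is induced by a product $\alpha_{(0)}\beta$ on representatives. Let $\alpha$ and $\beta$ have dimension vectors $d$ and $d'$, with Chern roots $x$ and $y$. Up to a sign depending only on $d$ and $d'$, the defining formula of the product says that for $D\in\Lambda_{d+d'}$,
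\begin{gather*}
(\alpha_{(0)}\beta)(D)=\operatorname{Res}_z\,(\alpha\otimes\beta)\big(K\cdot D(x+z,y)\big),\\
K=\prod_{v,w}\prod_{i,j}(x_{v,i}+z-y_{w,j})^{\chi(v,w)+\chi(w,v)}.
\end{gather*}
Here $K$ is expanded as a Laurent series in $z^{-1}$, and $\operatorname{Res}_z$ takes the coefficient of $z^{-1}$.

The classes $[M_d^\theta]^{\mathrm{inv}}$ are defined recursively \cite[Theorem 5.7]{Joy}. Fix $f$ with positive entries. The relative tangent bundle of $P$ over the rigidification of $\CM_d$ is $F/\CO$, which has Euler class $c_{\ell-1}(F)$. Let $\Upsilon_d$ now also denote the pushforward of $c_{\ell-1}(F)\cap[P]^\vir$ to $\CM_d$. The recursion has the form
\begin{equation}\label{eq:recursion}
\ell\,[M_d^\theta]^{\mathrm{inv}}=\Upsilon_d+C_d,
\end{equation}
where $C_d$ is a rational linear combination of iterated brackets of classes $[M_{d'}^\theta]^{\mathrm{inv}}$ with $|d'|<|d|$. The coefficients will not matter.

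\subsection{Virasoro constraints for Joyce's classes}

\begin{lemma}\label{lem:bracket}
If $\alpha$ and $\beta$ are primary, then so is $\alpha_{(0)}\beta$.
\end{lemma}

\begin{proof}
Fix $n\geq0$, and extend the derivation $\nabla$ of \eqref{eq:nabla} to Laurent series in $z^{-1}$. Put $\Psi=K\cdot D(x+z,y)$ and $\Phi(z)=(\alpha\otimes\beta)(\Psi)$. By Lemma~\ref{lem:log} and \eqref{eq:roots},
\[
\nabla K=\big(\bT_n(x+z,y)-\bT_n(x+z)-\bT_n(y)\big)K,
\]
where the three terms refer to the dimension vectors $d+d'$, $d$ and $d'$. The binomial theorem gives $h_n(u+z,u'+z)=\sum_{k=0}^n\binom{n+1}{k+1}z^{n-k}h_k(u,u')$, so the same formula expresses $\bT_n(x+z)$ through the $\bT_k(x)$. Combining this with \eqref{eq:nabla}, we obtain
\begin{align*}
K\cdot(\bL_nD)(x+z,y)&=\big(\nabla+\bT_n(x+z)+\bT_n(y)\big)\Psi\\
&=\Big(\sum_{k=0}^n\binom{n+1}{k+1}z^{n-k}\,\bL_k\otimes1+1\otimes\bL_n+z^{n+1}\frac{\partial}{\partial z}\Big)\Psi.
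\end{align*}
Since $\alpha$ and $\beta$ are primary, $\alpha\otimes\beta$ sends the last expression to
\[
(n+1)z^n\Phi+\delta_{n,0}\Phi+z^{n+1}\Phi'=\delta_{n,0}\Phi+(z^{n+1}\Phi)'.
\]
A derivative has no residue, so $(\alpha_{(0)}\beta)(\bL_nD)=\delta_{n,0}\,(\alpha_{(0)}\beta)(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joyce}]
We use induction on $|d|$ in \eqref{eq:recursion}. The class $\Upsilon_d$ is primary by Proposition~\ref{prop:primary}, which allows strictly semistable representations. The class $C_d$ has a primary representative by the induction hypothesis and Lemma~\ref{lem:bracket}. The last assertion of the theorem follows from \eqref{eq:kills}.
\end{proof}

\end{document}
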